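# Multi-component long-wave short-wave resonance interaction system on an arbitrary long-wave background: Non-degenerate vector solitons, their collisions and their splitting

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stalin and Lakshmanan recently constructed the non-degenerate multi-solitons of the two-component long-wave short-wave resonance interaction (LSRI) system on a zero background. We extend the construction and the collision theory to every bounded long-wave background, for any number of components and any signs of the nonlinearity. We give a necessary and sufficient condition for regularity and finite mass. We prove a collision law, with exponentially small error, that is uniform in space, time and background. The solitons emit no radiation and share energy exactly as on a zero background. Their mean velocities are given by the Lyapunov exponent of the background. On periodic backgrounds, non-degenerate bound states exist at every nonzero speed. In independent, identically distributed disorder, however weak, every non-degenerate soliton splits into its modes, either ballistically or diffusively.

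*Keywords:* Long-wave short-wave resonance; Yajima–Oikawa system; Non-degenerate vector solitons; Weyl solutions; Random media.

## 1. Introduction

A long wave (LW) and a packet of short waves (SWs) interact strongly when the LW phase velocity equals the SW group velocity. This resonance was studied in plasmas by Zakharov [2] and in water waves by Benney [3]. Yajima and Oikawa [4] found its integrable one-directional model. The $M$-component version is

$$
iS^{(l)}_t+S^{(l)}_{xx}+LS^{(l)}=0,\qquad L_t=\sum_{l=1}^M\sigma_l\big(|S^{(l)}|^2\big)_x,\qquad l=1,\dots,M, \tag{1}
$$

where the $\sigma_l$ are real and nonzero.

The scalar solitons were obtained in [4,5]. Kanna, Sakkaravarthi and Tamilselvan [6] derived the bright multi-solitons of (1) and their energy-sharing collisions. Non-degenerate solitons, whose components carry different wave numbers, were studied in [7]. Stalin and Lakshmanan [1] then treated $M=2$ with general $\sigma_l$. They gave the multi-soliton formula and analysed the two-soliton collisions. They also reported that the double-hump "(1,1,1)" soliton survives 5% noise in a simulation over $0\le t\le5$.

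Solutions on plane waves [8] and on theta-function backgrounds [9] are also known, and a Riemann–Hilbert theory is available for rapidly decaying scalar data [10]. For the related Manakov system, the family of breathers containing the non-degenerate solitons is orbitally stable under localized perturbations [11].

All these backgrounds are special or decaying. Yet (1) has the static solution $S=0$, $L=V(x)$ for *every* real function $V$, so a soliton will in general meet an irregular long wave. In this paper we solve that problem for every bounded $V$. The multi-solitons of [1] are the case $V=0$, $M=2$.

Our algebraic tool is the classical binary Darboux transformation, or double commutation [12,13]. On a zero background, positivity conditions that ensure regularity go back to [14]. Solitons on periodic, quasi-periodic and step-like backgrounds have been constructed for the KdV and Toda equations [15–17]. The relation between Weyl functions and Lyapunov exponents is taken from [18], and the martingale method of Section 4.3 is Gordin's [21]. Solitons of the nonlinear Schrödinger equation in a random potential radiate and have been studied perturbatively [19,20]. To our knowledge, Theorems 1–4 below are new for nonconstant, non-decaying $V$.

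Section 2 presents the solution and its regularity criterion. Section 3 proves the collision law. Section 4 treats weak, periodic and random backgrounds, and Section 5 concludes. The solution is verified in Appendix A, and the basic estimates are proved in Appendix B.

## 2. Soliton solution on an arbitrary background and its special features

Let $V$ be real and measurable with $|V|\le V_*$, and let $\lambda_1,\dots,\lambda_N$ be distinct non-real numbers. Subscripts $R$ and $I$ denote real and imaginary parts. The positive constants $c,C$ depend on $V_*$ and on the soliton parameters, but not on $x$, $t$ or the particular $V$.

We use the Weyl solutions and Weyl functions

$$
\phi_j''+V\phi_j=\lambda_j\phi_j,\qquad \phi_j\in L^2(-\infty,0),\qquad \phi_j(0)=1,\qquad m_j=\phi_j'/\phi_j .
$$

Let $u$ be the row vector with entries $u_j=e^{i\lambda_jt}\phi_j(x)$, and put

$$
\Gamma=\int_{-\infty}^x u^\dagger u\,dx',\qquad \theta_j(x)=\tfrac12\ln\int_{-\infty}^x|\phi_j|^2dx',\qquad \zeta_j=\theta_j-\lambda_{jI}t=\tfrac12\ln\Gamma_{jj}.
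$$

The following estimates are proved in Appendix B.

**Lemma 1.** *The $\phi_j$ exist, are unique and have no zeros. Moreover:*

*(a) $|m_j|\le C$ and $c\,\mathrm{diag}(|u_j|^2)\le\Gamma\le C\,\mathrm{diag}(|u_j|^2)$.*

*(b) $\theta_j'=\lambda_{jI}/(2m_{jI})$ and $c\le\theta_j'\le C$.*

*(c) If $\hat m_j$ belongs to a second background with $|\hat V|\le V_*$, then*

$$
|m_j(x)-\hat m_j(x)|\le C\int_{-\infty}^xe^{-c(x-y)}|V(y)-\hat V(y)|\,dy .
$$

Put $\Lambda=\mathrm{diag}(\lambda_j)$ and $\sigma=\mathrm{diag}(\sigma_l)$. Let $\alpha$ be an $N\times M$ matrix with no zero row, and let $P$ be a Hermitian matrix satisfying

$$
2i(\Lambda P-P\Lambda^\dagger)=\alpha\sigma\alpha^\dagger . \tag{2}
$$

When $\lambda_i\ne\lambda_j^*$, this gives $P_{ij}=\sum_l\sigma_l\alpha_{il}\alpha_{jl}^*/[2i(\lambda_i-\lambda_j^*)]$. With $S=(S^{(1)},\dots,S^{(M)})$, define

$$
S=u(I+P\Gamma)^{-1}\alpha,\qquad L=V+2(\ln f)_{xx},\qquad f=\det(I+P\Gamma). \tag{3}
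$$

**Theorem 1.** *Formula (3) solves (1) wherever $f\ne0$, almost everywhere in general and classically if $V$ is continuous. For every $t$:*

1. *If $P$ has a negative eigenvalue, $L$ is singular at some finite $x$.*
2. *If $P\ge0$ is singular, then $f>0$ but $S\notin L^2(\mathbb R)$.*
3. *If $P>0$, the solution is global and bounded, and $\int S^\dagger S\,dx=\alpha^\dagger P^{-1}\alpha$.*

The proof is in Appendix A and does not use the normalization $\phi_j(0)=1$. Thus (3) is regular with finite SW mass exactly when $P>0$, whatever the background. We assume $P>0$ from now on.

For $V=0$ we have $\phi_j=e^{k_jx}$, where $k_j=\sqrt{\lambda_j}$ and $k_{jR}>0$. Taking $M=2$ and one nonzero entry in each row of $\alpha$ recovers the solutions of [1]. Their $n$-soliton has $N=2n$ modes in our counting.

### 2.1. Single-mode soliton

For $N=1$, put $z=\theta(x)-\lambda_It+\frac12\ln P$. Then (3) becomes

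$$
|S^{(l)}|^2=\frac{|\alpha_{1l}|^2}{2P}\,\theta'\,\mathrm{sech}^2z,\qquad
L=V+2\theta''(1+\tanh z)+2\theta'^2\,\mathrm{sech}^2z . \tag{4}
$$

The mass density is therefore an exact travelling wave in the coordinate $\theta(x)$. The long wave approaches $V$ to the left of the pulse and the static profile $V+4\theta''$ to its right.

For any $N$, we define the position $x_j(t)$ of mode $j$ by $\zeta_j=0$. Lemma 1(b) gives

$$
\dot x_j=2m_{jI}(x_j),\qquad c|x-x_j|\le|\zeta_j|\le C|x-x_j|. \tag{5}
$$

The speed is bounded away from zero, so no bounded background can stop or reflect a mode.

### 2.2. Non-degenerate fundamental soliton

Take $N=M$ with $\alpha$ and $P$ diagonal. Then $P_{jj}=-\sigma_j|\alpha_{jj}|^2/(4\lambda_{jI})$, so the solution is regular exactly when $\sigma_j\lambda_{jI}<0$ for all $j$. We show in Section 3 that

$$
|S^{(j)}(x,t)|\le Ce^{-c|x-x_j(t)|}. \tag{6}
$$

For $V=0$ and $M=2$, this is the (1,1,1) soliton of [1] if $k_{1I}=k_{2I}$, and the (1,1,2) soliton otherwise.

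## 3. Collision dynamics

On an irregular background, modes may overtake each other repeatedly. We therefore need a collision law that holds at all times.

Split the modes into three sets: $A$ on the left, $J$ under observation and $Z$ on the right. Any of these may be empty. Define

$$
\begin{aligned}
V_A&=V+2(\ln\det\Gamma_{AA})_{xx}, & \tilde u&=u_J-u_A\Gamma_{AA}^{-1}\Gamma_{AJ},\\
\tilde P&=P_{JJ}-P_{JA}P_{AA}^{-1}P_{AJ}, & \tilde\alpha&=\alpha_J-P_{JA}P_{AA}^{-1}\alpha_A .
\end{aligned} \tag{7}
$$

**Theorem 2.** *The background $V_A$ is bounded and independent of $t$. The data $(\tilde u,\tilde P,\tilde\alpha)$ define, through (3), a regular solution $(\tilde S,\tilde L)$ on $V_A$. For empty $J$ this solution is $(0,V_A)$. Whenever $x\ge x_n(t)$ for all $n\in A$ and $x\le x_n(t)$ for all $n\in Z$,*

$$
|S-\tilde S|+|L-\tilde L|\le C\sum_{n\notin J}e^{-c|x-x_n(t)|}. \tag{8}
$$

*Proof.* **Step 1: the new data are admissible.** For any invertible Hermitian $F$ with $F_x=u^\dagger u$,

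$$
(\ln\det F)_{xx}=2\,\mathrm{Re}\,(u_xF^{-1}u^\dagger)-(uF^{-1}u^\dagger)^2. \tag{9}
$$

Applied to $\Gamma_{AA}$, this and Lemma 1(a) show that $V_A$ is bounded.

Since $\Gamma(x,t)=e^{-i\Lambda^\dagger t}\Gamma(x,0)e^{i\Lambda t}$, the function $V_A$ is static and $\tilde u_j=e^{i\lambda_jt}\tilde\phi_j(x)$. By (A.2), $\tilde\phi_j''+V_A\tilde\phi_j=\lambda_j\tilde\phi_j$.

The Schur complement $\tilde\Gamma=\Gamma_{JJ}-\Gamma_{JA}\Gamma_{AA}^{-1}\Gamma_{AJ}$ satisfies $\tilde\Gamma_x=\tilde u^\dagger\tilde u$ and $0<\tilde\Gamma\le\Gamma_{JJ}$. Hence $\tilde\Gamma=\int_{-\infty}^x\tilde u^\dagger\tilde u\,dx'$, and the $\tilde\phi_j$ are nonzero Weyl solutions for $V_A$.

Finally, multiply (2) on the left by $R=(-P_{JA}P_{AA}^{-1},\,I,\,0)$ and on the right by $R^\dagger$. This gives (2) for $(\Lambda_J,\tilde P,\tilde\alpha)$. As $\tilde P>0$, its diagonal entries show that $\tilde\alpha$ has no zero row.

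**Step 2: a truncated formula.** Put $Q=P^{-1}$, $\beta=Q\alpha$ and $F=Q+\Gamma$. Then

$$
S=uF^{-1}\beta,\qquad L=V+2(\ln\det F)_{xx}.
$$

Obtain $u^0,\Gamma^0$ from $u,\Gamma$ by setting to zero all entries with an index in $Z$. Obtain $Q^0,\beta^0$ from $Q,\beta$ by setting to zero all entries with a mode index in $A$. Let $F^0=Q^0+\Gamma^0$.

The $AZ$ block of $F^0$ vanishes. Eliminating its $AA$ and $ZZ$ blocks gives

$$
u^0(F^0)^{-1}\beta^0=\tilde u(\tilde Q+\tilde\Gamma)^{-1}\tilde\beta,\qquad
\det F^0=\det\Gamma_{AA}\,\det Q_{ZZ}\,\det(\tilde Q+\tilde\Gamma),
$$

where $\tilde Q=Q_{JJ}-Q_{JZ}Q_{ZZ}^{-1}Q_{ZJ}$ and $\tilde\beta=\beta_J-Q_{JZ}Q_{ZZ}^{-1}\beta_Z$.

For $Y=J\cup Z$, block inversion of $P$ gives

$$
Q_{YY}^{-1}=P_{YY}-P_{YA}P_{AA}^{-1}P_{AY},\qquad Q_{YY}^{-1}\beta_Y=\alpha_Y-P_{YA}P_{AA}^{-1}\alpha_A .
$$

The $J$ parts of these identities read $\tilde Q^{-1}=\tilde P$ and $\tilde Q^{-1}\tilde\beta=\tilde\alpha$. So the truncated data produce exactly $(\tilde S,\tilde L)$.

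**Step 3: the estimate.** Let $d_n=\max(1,e^{\zeta_n})$ and $D=\mathrm{diag}(d_n)$. Both $uF^{-1}\beta$ and the right side of (9) are unchanged when $(u,u_x,\beta,F)$ is replaced by

$$
\big(uD^{-1},\ u_xD^{-1},\ D^{-1}\beta,\ D^{-1}FD^{-1}\big). \tag{10}
$$

By Lemma 1(a), these four quantities are bounded, and $F\ge c\,\mathrm{diag}(1+e^{2\zeta_n})\ge cD^2$. In particular, $S$ and $L$ are bounded.

In the stated region, $\zeta_n\ge0$ on $A$ and $\zeta_n\le0$ on $Z$. Hence $F^0\ge cD^2$ as well. After the scaling (10), each deleted entry is $O(e^{-|\zeta_n|})$ for some $n\notin J$. Inversion is Lipschitz on Hermitian matrices bounded below by $cI$, so (8) follows from (5). ∎

To prove (6), let $\Phi=uF^{-1}$. The scaling (10) gives $|\Phi_j|\le C/d_j$. For diagonal $Q$ we also have $\Phi_jQ_{jj}=u_j-\sum_i\Phi_i\Gamma_{ij}=O(e^{\zeta_j})$. Hence $|\Phi_j|\le Ce^{-|\zeta_j|}$, and $S^{(j)}=\Phi_j\beta_{jj}$.

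### 3.1. Energy sharing and phase shifts

Theorem 2 has three consequences.

**There is no radiation.** Taking $J$ empty shows that, away from the modes, $S$ is exponentially small and $L$ is exponentially close to a static profile.

**Energy sharing does not depend on the background.** An isolated mode $j$ has the form (4) on $V_A$, with polarization $\tilde\alpha$. By (7), $\tilde\alpha$ depends only on the soliton parameters and on which modes currently lie to the left. Two modes that exchange places twice regain their polarizations.

**The phase shift separates into two terms.** For $N=2$, moving mode 2 from the right of mode 1 to its left adds to the phase $z$ of mode 1 the amount

$$
\frac12\ln\Big(1-\frac{|P_{12}|^2}{P_{11}P_{22}}\Big)+\frac12\ln\Big(1-\frac{|\Gamma_{12}|^2}{\Gamma_{11}\Gamma_{22}}\Big).
$$

Only the second term depends on $V$, and it is a bounded function of $x$ alone. For $V=0$, the argument of its logarithm is $|k_1-k_2|^2/|k_1+k_2^*|^2$. For two modes in the same component, the argument of the first logarithm is $|k_1^2-k_2^2|^2/|k_1^2-k_2^{*2}|^2$. These are the factors that appear in the phase shifts of [1].

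### 3.2. A soliton entering a medium

Suppose $V=0$ for $x>0$ and all $\lambda_{jI}<0$. For $x>0$ we have $\phi_j=a_je^{k_jx}(1+O(e^{-cx}))$, and $a_j\ne0$ because $\phi_j$ grows.

As $t\to-\infty$, the pair $(S,L-V)$ converges uniformly to the zero-background solution whose $\alpha$ has rows multiplied by the $a_j$. Indeed, for $x\ge\frac12\min_jx_j(t)$ the quantities (10) of the two solutions agree up to $O(e^{-c|t|})$, once the factors $a_j$ are absorbed into $u$. To the left of this point, (8) applies to both solutions with $A$ and $J$ empty.

Thus (3) describes exactly any left-moving soliton of [1] launched into an arbitrary medium. The symmetry $x\to-x$, $\sigma\to-\sigma$ covers right-moving solitons.

## 4. Motion and splitting of non-degenerate solitons

If $V$ is periodic or stationary ergodic, the Lyapunov exponent

$$
\gamma(\lambda)=\lim_{|x|\to\infty}\frac1x\ln|\phi(x)|
$$

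exists, almost surely in the ergodic case. It is the mean of $\mathrm{Re}\,m$ [18]. By Lemma 1, $\theta-\ln|\phi|$ is bounded and $\gamma\ge c$. Therefore

$$
\lim_{t\to\infty}\frac{x_j(t)}t=v_j:=\frac{\lambda_{jI}}{\gamma(\lambda_j)}. \tag{11}
$$

For $V=0$ this is the familiar velocity $2k_{jI}$. By (6), the fate of a non-degenerate fundamental soliton is decided by the differences $x_i-x_j$.

**Theorem 3.**

*(a) Let $\varepsilon=\|V\|_\infty\le1$, and let $x_j^0(t)$ be the position for $V=0$. Then*

$$
x_j(t)=x_j^0(t)+\frac1{2|k_j|^2}\int_0^{2k_{jI}t}V\,dx+O(\varepsilon+\varepsilon^2|t|). \tag{12}
$$

*(b) Let $V$ have period $\ell$. The modes of a non-degenerate fundamental soliton stay at bounded distance if and only if all $v_j$ have a common value $v$. In that case $L$ and every $|S^{(j)}|$ are invariant under $(x,t)\to(x+\ell,t+\ell/v)$.*

*(c) For periodic or ergodic $V$, every velocity $v\neq0$ is attained by infinitely many $\lambda$.*

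### 4.1. Weak backgrounds

*Proof of (a).* We drop the index $j$. By Lemma 1(c), $\mu=m-k=O(\varepsilon)$. The Riccati equation for $m$ reads

$$
\mu'+2k\mu+\mu^2=-V. \tag{13}
$$

Integrating it gives $\int_0^x\mu=-\frac1{2k}\int_0^xV+O(\varepsilon+\varepsilon^2|x|)$.

Since $\theta=\mathrm{Re}\int_0^xm+\frac12\ln(m_I/\lambda_I)$, we obtain

$$
\theta(x)-\theta^0(x)=-\frac{k_R}{2|k|^2}\int_0^xV+O(\varepsilon+\varepsilon^2|x|),
$$

where $\theta^0$, the function for $V=0$, is linear with slope $k_R$.

The equation $\theta(x_j)=\theta^0(x_j^0)$ now gives (12) with upper limit $x_j$. It also gives $x_j-2k_It=O(1+\varepsilon|t|)$, so changing the upper limit costs $O(\varepsilon+\varepsilon^2|t|)$. ∎

The modes of a (1,1,1) soliton have equal $k_{jI}$ but different $|k_j|$. To first order, they therefore separate in proportion to the integral of the long wave they have crossed.

### 4.2. Periodic backgrounds

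*Proof of (b).* Uniqueness of the Weyl solution gives $\phi_j(x+\ell)=\rho_j\phi_j(x)$ with $|\rho_j|=e^{\gamma(\lambda_j)\ell}$. Hence $\theta_j-\gamma(\lambda_j)x$ is periodic and $x_j-v_jt$ is bounded.

If all $v_j=v$, the stated translation multiplies $u$ by a diagonal unitary matrix. This matrix commutes with the diagonal $P$, so in (3) it changes only the phases of the $S^{(j)}$. ∎

*Proof of (c).* Fix $\kappa>\sqrt{V_*}$ and let $k=\kappa+ib$. The map

$$
\mu\mapsto-\int_{-\infty}^xe^{-2k(x-y)}\big(V+\mu^2\big)(y)\,dy
$$

preserves the ball $\|\mu\|_\infty\le V_*/\kappa$ and contracts it by the factor $V_*/\kappa^2$. Its fixed point solves (13) and depends continuously on $b$. Since $\mathrm{Re}(k+\mu)\ge\kappa-V_*/\kappa>0$, the function $k+\mu$ is the Weyl function.

Thus $\gamma$ is continuous in $b$ and lies between two positive constants. The velocity $2\kappa b/\gamma$ consequently takes every real value. Different $\kappa$ give different $\lambda$. ∎

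Every periodic background therefore carries $M$-mode non-degenerate bound states at each velocity $v$ with $\sigma_jv<0$ for all $j$.

### 4.3. Random backgrounds

Let

$$
V(x)=\sum_{n\in\mathbb Z}\omega_n\chi(x-n). \tag{14}
$$

The $\omega_n$ are independent, identically distributed, bounded and not almost surely constant. The function $\chi\ge0$ is supported in $[0,r_0]$ and satisfies $\sum_n\chi(x-n)=1$. This covers step functions and their smooth interpolations. Other lattice spacings follow by rescaling (1). Constants may now also depend on $r_0$ and on the law of $\omega_0$.

**Theorem 4.** *For the background (14) and any two distinct non-real $\lambda_1,\lambda_2$, one of the following holds as $t\to\infty$.*

1. *$v_1\ne v_2$, and $(x_1-x_2)/t\to v_1-v_2$ almost surely.*
2. *$v_1=v_2=v$, and $(x_1-x_2)/\sqrt t$ converges in law to a centred Gaussian with strictly positive variance.*

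*In both cases $|x_1-x_2|\to\infty$ in probability. For a non-degenerate fundamental soliton, $\int|S^{(1)}||S^{(2)}|\,dx\to0$ in probability.*

We use two standard facts. For martingale differences bounded by $K$, Azuma's inequality [23] states that $\mathbb P(|D_1+\dots+D_n|>s)\le2e^{-s^2/(2nK^2)}$. If they are also stationary and ergodic, $n^{-1/2}(D_1+\dots+D_n)$ converges in law to $\mathcal N(0,\mathbb ED_1^2)$ [22].

*Proof.* Case 1 is (11), and the last assertion follows from (6). It remains to treat case 2.

**Step 1: arrival times.** Put $T_j=\theta_j/\lambda_{jI}$, so that $T_j(x_j(t))=t$ and $T_j'=1/(2m_{jI})$. The increments $X_n^j=T_j(n+1)-T_j(n)$ are bounded and stationary, with mean $1/v$.

They are measurable with respect to the $\sigma$-field $\mathcal F_n$ generated by the $\omega_s$ with $s\le n$. By Lemma 1(c), changing all $\omega_s$ with $s\le n-r$ changes $X_n^j$ by at most $Ce^{-cr}$. By independence, the series

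$$
g_n^j=\sum_{r\ge0}\mathbb E\big(X^j_{n+r}-1/v\mid\mathcal F_{n-1}\big)
$$

converges uniformly and is bounded. Therefore $D_n^j=X_n^j-1/v+g^j_{n+1}-g^j_n$ are bounded, stationary, ergodic martingale differences.

Put $\xi_j(x)=T_j(x)-x/v$. For integers $n<n'$,

$$
\xi_j(n')-\xi_j(n)=\sum_{n\le s<n'}D_s^j+O(1), \tag{15}
$$

with a deterministic bound on the error.

**Step 2: positions.** Apply Azuma's inequality to all pairs of integers in $[-y,y]$, and then the Borel–Cantelli lemma. Almost surely, for all large $y$ and all $|x|,|x'|\le y$,

$$
|\xi_j(x)-\xi_j(x')|\le C\sqrt{(1+|x-x'|)\ln y}.
$$

Now $x_j=vt-v\xi_j(x_j)$ and $|x_j|\le C(1+t)$. A first use of this bound gives $x_j-vt=O(\sqrt{t\ln t})$. A second use gives

$$
x_1-x_2=-v\,(\xi_1-\xi_2)(vt)+O(t^{1/4}\ln t).
$$

By (15), stationarity and the martingale central limit theorem, $(x_1-x_2)/\sqrt t$ converges in law to $\mathcal N(0,|v|^3\Sigma^2)$, where $\Sigma^2=\mathbb E(D_0^1-D_0^2)^2$.

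**Step 3: the variance is positive.** Suppose $\Sigma=0$. Then (15) shows that, almost surely,

$$
|(T_1-T_2)(r)-(T_1-T_2)(0)|\le C\qquad\text{for all integers } r\ge0. \tag{16}
$$

On a constant background $a$, the Weyl functions are $m_j=\sqrt{\lambda_j-a}$ with positive real part. We claim that $m_{1I}=m_{2I}$ for at most one real $a$.

If both equal $s$, then $\lambda_{1I}$ and $\lambda_{2I}$ have the sign of $s$, and

$$
\lambda_{jR}-a=\frac{\lambda_{jI}^2}{4s^2}-s^2,\qquad\text{so}\qquad 4s^2(\lambda_{1R}-\lambda_{2R})=\lambda_{1I}^2-\lambda_{2I}^2 .
$$

If $\lambda_{1R}=\lambda_{2R}$, this forces $\lambda_1=\lambda_2$, which is excluded. Otherwise it determines $s^2$, and hence $a$. This proves the claim.

The support of $\omega_0$ has at least two points. So it contains a level $a$ at which $\delta=|T_1'-T_2'|>0$ on the constant background.

For any $\eta>0$ and any $r$, the event that $|\omega_n-a|<\eta$ for $0\le n\le r$ has positive probability. On this event $|V-a|\le\eta$ on $[r_0,r]$. By Lemma 1(c), the left side of (16) is then at least $(\delta-C\eta)r-C$. Taking $\eta$ small and $r$ large contradicts (16). ∎

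By Theorem 3(c), both cases occur. On $x\le0$ the functions $\theta_j$ do not depend on the values of $V$ on $x>0$. The theorem therefore also applies to the launched soliton of Section 3.2.

Each mode thus crosses the disorder with all of its mass, but the (1,1,1) bound state breaks up for every choice of wave numbers. This does not conflict with the short simulation in [1], since (12) shows that the separation grows slowly when the noise is weak. It does show that the observed persistence cannot be extrapolated to all times when the noise extends over a half-line.

## 5. Conclusions

We have constructed the bright multi-solitons of the $M$-component LSRI system on every bounded long-wave background. They are regular with finite mass exactly when $P>0$. They travel without radiation, and their collisions obey the uniform law (8). The background changes their trajectories but not their energy sharing. Non-degenerate bound states exist on every periodic background, while every random background of the form (14) splits them.

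These statements concern the exact solutions (3) with distinct $\lambda_j$. We have not proved a corresponding resolution of general initial data on a non-decaying background.

## Appendix A. Verification of the $N$-mode solution

**Short-wave equation.** Put $\mathcal H=i\partial_t+\partial_x^2$, so that $(\mathcal H+V)u=0$. Green's identity gives

$$
\Gamma_x=u^\dagger u,\qquad \Gamma_t=i(\Gamma\Lambda-\Lambda^\dagger\Gamma)=i(u^\dagger u_x-u_x^\dagger u),\qquad \mathcal H\Gamma=2u_x^\dagger u .
$$

Let $E=I+P\Gamma$, $g=Pu^\dagger$ and $\Psi=uE^{-1}$. Then $E_x=gu$, $\mathcal HE=2g_xu$ and $(\ln f)_x=\Psi g$. Applying $\mathcal H+V$ to $\Psi E=u$ gives

$$
0=\big[(\mathcal H+V)\Psi\big]E+2(\Psi g)_x\,u=\big[(\mathcal H+L)\Psi\big]E. \tag{A.1}
$$

Hence $S=\Psi\alpha$ satisfies the first equation of (1).

The same calculation with $E=\Gamma_{AA}$ and $g=u_A^\dagger$ shows that $\Psi_A=u_A\Gamma_{AA}^{-1}$ is annihilated by $\mathcal H+V_A$. Consequently

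$$
(\mathcal H+V_A)(\Psi_A\Gamma_{AJ})=2(\Psi_Au_A^\dagger)_x\,u_J=(\mathcal H+V_A)u_J, \tag{A.2}
$$

which was used in Section 3.

**Long-wave equation.** The matrix $W=\Gamma E^{-1}=(\Gamma^{-1}+P)^{-1}$ satisfies $W_x=\Psi^\dagger\Psi$. Since $E$ commutes with $P\Gamma$, Eq. (2) gives

$$
(\ln f)_t=\mathrm{tr}(E^{-1}P\Gamma_t)=i\,\mathrm{tr}\big[W(\Lambda P-P\Lambda^\dagger)\big]=\tfrac12\mathrm{tr}(W\alpha\sigma\alpha^\dagger).
$$

Therefore $2(\ln f)_{xt}=\sum_l\sigma_l|S^{(l)}|^2$. One more $x$-derivative gives the second equation of (1).

**Regularity.** By Lemma 1, $\Gamma\to0$ as $x\to-\infty$ and $\Gamma^{-1}\to0$ as $x\to+\infty$. Also $f=\det\Gamma\,\det(\Gamma^{-1}+P)$.

If $P$ has a negative eigenvalue, the smallest eigenvalue of $\Gamma^{-1}+P$ changes sign, so $f$ has a leftmost zero. As $x$ increases to this zero, $\ln f\to-\infty$, so $(\ln f)_{xx}$ is unbounded there.

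If $P\ge0$, then $f>0$ and

$$
\int_{-\infty}^xS^\dagger S\,dx'=\alpha^\dagger(\Gamma^{-1}+P)^{-1}\alpha .
$$

For $P>0$ this tends to $\alpha^\dagger P^{-1}\alpha$. Boundedness was shown in Step 3 of the proof of Theorem 2.

Suppose finally that $P\geq0$ is singular. If every column of $\alpha$ were orthogonal to $\ker P$, Eq. (2) would make $\ker P$ invariant under $\Lambda^\dagger$. The $\lambda_j$ are distinct, so $\ker P$ would contain a coordinate vector, and $\alpha$ would have a zero row.

Hence some column $a$ of $\alpha$ and some $y\in\ker P$ satisfy $y^\dagger a\ne0$. The Cauchy–Schwarz inequality gives

$$
a^\dagger(\Gamma^{-1}+P)^{-1}a\ge\frac{|y^\dagger a|^2}{y^\dagger\Gamma^{-1}y}\to\infty\qquad(x\to+\infty).
$$

So $S\notin L^2$, which completes the proof of Theorem 1. ∎

## Appendix B. Proof of Lemma 1

**Existence and upper bounds.** Translate the point under consideration to $x=0$. The Dirichlet realization $H_D$ of $\partial_x^2+V$ on $(-\infty,0)$ is self-adjoint, so $\|(H_D-\lambda_j)^{-1}\|\le1/|\lambda_{jI}|$.

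Fix a smooth function $h$ on $(-\infty,0]$, supported in $[-1,0]$, with $h(0)=1$. Then

$$
w_j=h-(H_D-\lambda_j)^{-1}(h''+Vh-\lambda_jh)
$$

is a square-integrable solution with $w_j(0)=1$ and $\|w_j\|_{H^2}\le C$.

A nonzero square-integrable solution cannot vanish at the endpoint, because $H_D$ has no non-real eigenvalue. This gives uniqueness and the absence of zeros. The $H^2$ bound gives $|m_j|\le C$ and the upper bound in (a).

**Lower bound.** If the lower bound in (a) failed, there would be backgrounds $V_n$ with $|V_n|\le V_*$ and unit vectors $y^{(n)}$ such that

$$
\int_{-1}^0\Big|\sum_jy_j^{(n)}w_j^{(n)}\Big|^2dx\to0 .
$$

Along a subsequence, $y^{(n)}\to y$, $V_n\to V_\infty$ weak-$*$ in $L^\infty(-1,0)$, and $w_j^{(n)}\to w_j$ in $C^1[-1,0]$. The limits satisfy

$$
w_j''+V_\infty w_j=\lambda_jw_j,\qquad w_j(0)=1,\qquad \sum_jy_jw_j=0 .
$$

Applying $\partial_x^2+V_\infty-\lambda_i$ successively for all $i\ne j$ gives $y_j=0$ for every $j$. This contradicts $|y|=1$.

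**Part (b).** Green's identity gives $\lambda_{jI}\int_{-\infty}^x|\phi_j|^2=|\phi_j|^2m_{jI}$. This is the formula for $\theta_j'$, and its bounds follow from (a).

**Part (c).** Parts (a) and (b) give $|\phi_j(y)/\phi_j(x)|\le Ce^{-c(x-y)}$ for $y\le x$, and likewise for $\hat\phi_j$. Integrating the derivative of the Wronskian from $-\infty$ yields

$$
m_j(x)-\hat m_j(x)=\int_{-\infty}^x\big(\hat V-V\big)(y)\,\frac{\phi_j(y)\hat\phi_j(y)}{\phi_j(x)\hat\phi_j(x)}\,dy ,
$$

and (c) follows. ∎
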